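# Radial standing waves with a prescribed number of nodes for the Chern–Simons–Schrödinger equation: the sharp range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the planar gauged Schrödinger equation with nonlinearity $\lambda|u|^{p-2}u$ and positive frequency has radial solutions with every prescribed number of nodes if and only if either $p>4$, or $p=4$ and $\lambda>2$. For $p=4$ and $\lambda\le2$, no radial solution changes sign. The threshold $2$ is twice the self-dual coupling and comes from a second identity of Bogomol'nyi type.

## 1. Introduction

Let $p>2$, $\lambda,\omega>0$ and $r=|x|$. We study

$$
-\Delta u+\Big(\omega+\frac{h^2}{r^2}+\int_r^\infty\frac{h(s)}{s}u^2(s)\,ds\Big)u=\lambda|u|^{p-2}u\quad\text{in }\mathbb R^2,\qquad h(r)=\frac12\int_0^r su^2(s)\,ds. \tag{1}
$$

A *solution* is a nonzero real weak solution in $H^1_{\rm rad}(\mathbb R^2)$. Solutions are classical [1]. A *node* is a zero of $u(r)$ in $(0,\infty)$. Nodes are simple, so $u$ changes sign at each of them. Let $\mathcal S_k$ be the set of solutions with exactly $k$ nodes.

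### Previous results

The best results we know of are the following.

* **$p>6$.** Li, Luo and Shuai [6] found a least energy sign-changing solution. Deng, Peng and Shuai [3] proved that $\mathcal S_k\ne\emptyset$ for every $k$. Both use Nehari-type constraints, for which the nonlinearity must dominate the quintic gauge term.
* **$4<p<6$.** Byeon, Huh and Seok [1] found a positive solution. Seok [12] found infinitely many solutions, without nodal information; see Perera [10] for a recent zero-mass analogue. Liu, Ouyang and Zhang [8] found a least energy sign-changing solution for every $\lambda$, and infinitely many sign-changing solutions for *small* $\lambda$. They did not determine the numbers of nodes.
* **$p=4$.** There is no solution for $\lambda<1$. For $\lambda>1$ there is a positive standing wave with some frequency $\omega\ge0$ ([1]; see also [7, §1.2]). The value $\lambda=1$ is the self-dual coupling of Jackiw and Pi [5].
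* **$2<p<4$.** Pomponio and Ruiz [11] found positive solutions in certain ranges of $\omega$, and proved nonexistence for large $\omega$.
* **All $p>2$.** Cunha, d'Avenia, Pomponio and Siciliano [2] found $n$ solutions, without nodal information, when the gauge coupling is below an unspecified constant depending on $n$.

### The new result

Put $g_0=(\lambda^2\omega^{p-4})^{-2/(p-2)}$.

**Theorem.** *Let $\lambda,\omega>0$.*

**(a)** *If $p>4$, then for every $k\ge0$ the set $\mathcal S_k$ is nonempty and compact in $H^1$. In particular, it contains an element of least energy.*

**(b)** *Let $p=4$. If $\lambda>2$, then $\mathcal S_k\neq\emptyset$ for every $k\ge0$. If $\lambda\le2$, then (1) has no sign-changing solution.*

**(c)** *Let $2<p<4$. For each $k\ge0$ there is $G(p,k)>0$ such that $\mathcal S_k\ne\emptyset$ when $g_0\le G(p,k)$. Conversely, $\mathcal S_k\neq\emptyset$ implies*
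$$k+1\le \frac{64(p-2)}{(4-p)\,g_0}.$$

*Thus solutions with arbitrarily many nodes exist exactly when $p>4$, or $p=4$ and $\lambda>2$. In these cases every number of nodes occurs.*

Part (a) removes the smallness assumption from the multiplicity theorem of [8], prescribes the number of nodes, and extends the existence theorem of [3] from $p>6$ to $p>4$. Part (b) gives the exact threshold for sign-changing solutions at the endpoint $p=4$. We do not address uniqueness in $\mathcal S_k$ or the energy doubling question of [8].

Part (a) rests on an a priori bound in terms of the number of nodes. Both halves of (b) rest on identity (13) below. The inductive shooting scheme is modelled on McLeod, Troy and Weissler [9]. The approximation of a distant ring by a one-dimensional soliton is an idea from [11].

## 2. The ODE system

For $g\ge0$, consider

$$
u''+\frac{u'}r=(W-\lambda|u|^{p-2})u,\qquad h'=\frac{ru^2}2,\qquad V'=-\frac{ghu^2}{r},\qquad W=V+\frac{gh^2}{r^2}, \tag{2}
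$$

with $u(0)=a$, $u'(0)=h(0)=0$ and $V(0)=b$. Since $W'=-2gh^2/r^3$ and $V'=-g(h^2)'/r^2$, for $0<r\le s$ we have

$$
0\le V(r)-V(s)\le \frac{g\,h(s)^2}{r^2},\qquad 0\le W(r)-W(s)\le \frac{g\,h(s)^2}{r^2}. \tag{3}
$$

Local existence, uniqueness and continuous dependence on $(a,b,g)$ follow by contraction from the integral form of (2). If $a\neq0$, all zeros of $u$ are simple.

Solutions are global, and $\sup|u|$ is bounded locally uniformly in $(a,b,g)$. To see this, choose $C_b$ so that
$$S=u'^2+\tfrac{2\lambda}p|u|^p-(b+1)u^2+C_b$$
is nonnegative for all values of $u,u'$. The function $Z=b+1-W\ge1$ is nondecreasing, and $S'\le-Z(u^2)'$. Hence $S/Z+u^2$ is nonincreasing.

Suppose that $h$ is bounded, $u\to0$ and $W\to\omega>0$ as $r\to\infty$. Then $u$ and $u'$ decay exponentially by the usual comparison argument, and for $g=1$ the function $u$ solves (1). Every solution of (1) arises in this way.

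Set
$$E=\tfrac12u'^2-\tfrac12Wu^2+\tfrac\lambda p|u|^p.$$
Differentiation gives

$$E'=-u'^2/r+gh^2u^2/r^3,\tag{4}$$
$$(r^2E)'=r\big(\tfrac{2\lambda}p|u|^p-Vu^2\big),\tag{5}$$
$$(ruu')'=r\big(u'^2+Wu^2-\lambda|u|^p\big),\tag{6}$$
$$(2hV)'=rVu^2-2gh^2u^2/r.\tag{7}$$

## 3. Proof of (a) and (c)

The substitution $u(r)=(\omega/\lambda)^{1/(p-2)}\tilde u(\sqrt\omega\,r)$ turns (1) into (2) with $\lambda=1$, $V(\infty)=1$ and $g=g_0$. In this section we therefore take $\lambda=1$.

### 3.1. The number of nodes controls $E$

**Lemma 1.** *Let $0<\varepsilon\le1$. If $u$ has at most $k$ zeros in $(e^{-\varepsilon}r,r)$, then*
$$\min_{[e^{-\varepsilon}r,\,r]}E\le C_p\Big(\frac{k+1}{\varepsilon r}\Big)^{2p/(p-2)}.$$

*Proof.* In the variable $\tau=\log s$, the interval contains an open subinterval $I$ of length $\ell=\varepsilon/(k+1)$ on which $u\ne0$. Suppose that $E\ge t^p$ on $I$, with $t>0$. Then $y=\log(|u|/t)$ satisfies
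$$
-y_{\tau\tau}=s^2\Big(\frac{2E}{u^2}+\Big(1-\frac2p\Big)|u|^{p-2}\Big)\ge s^2t^{p-2}\Big(2e^{-2y}+\Big(1-\frac2p\Big)e^{(p-2)y}\Big)\ge\kappa(1+y^2),
$$
where $\kappa=c_pr^2t^{p-2}$. Test with $\zeta=\chi^4$, where $\chi$ is a fixed bump function rescaled to $I$:
$$
\kappa\int(1+y^2)\zeta\le\int|y||\zeta_{\tau\tau}|\le\kappa\int y^2\zeta+\frac1{4\kappa}\int\frac{\zeta_{\tau\tau}^2}{\zeta}.
$$
Thus $\kappa\le C\ell^{-2}$, which gives the claim. ∎

**Proposition 2.** *Let $0\le g\le G$ and $1\le R\le\infty$. Let $u\not\equiv0$ solve (2), with $V(R)=1$ and at most $k$ zeros in $(0,R)$. Assume $u(R)=0$ if $R<\infty$, and $u\in H^1$ if $R=\infty$. If $p\le4$, assume also $V(0)\le1+(p-2)/8$. Then, with $C=C(p,k,G)$,*
$$\sup_{[0,R)}|u|+\int_0^R(u'^2+u^2)r\,dr\le C,\qquad V(0)\le1+C\sqrt g.$$

*Proof.* On $[0,R)$ we have $1\le V\le W\le V(0)$. Write
$$A=\sup_{[0,R)}|u|,\qquad N=\int_0^R|u|^pr\,dr,\qquad B=g\int_0^R\frac{h^2u^2}r\,dr.$$
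Integrating (5)–(7) gives
$$
\int_0^R(u'^2+Wu^2)r\,dr=N,\qquad 2B\le\int_0^RVu^2r\,dr\le\frac2pN. \tag{8}
$$
Therefore
$$2\int_0^REr\,dr=\Big(1+\frac2p\Big)N-2\int_0^RVu^2r\,dr-2B\ge\Big(1-\frac2p\Big)N-2B.$$
If $p>4$, the right side is at least $(1-4/p)N$. If $p\le4$, then $gh^2/r^2=W-V\le\frac{p-2}8V$, so $2B\le\frac{p-2}{2p}N$. In both cases,
$$N\le C_0\int_0^REr\,dr,\qquad C_0=C_0(p).\tag{9}$$

*Step 1: $N\le CA^2$.* By (5), $E\le A^p/p$. By Lemma 1 and (4),
$$E(r)\le C_{p,k,\varepsilon}\,r^{-2p/(p-2)}+\int_{e^{-\varepsilon}r}^r\frac{gh^2u^2}{s^3}\,ds.$$
Let $r_0=A^{-(p-2)/2}$. Use the first bound for $r\le r_0$ and the second for $r>r_0$. Fubini's theorem gives
$$\int_0^REr\,dr\le C_{p,k,\varepsilon}A^2+\tfrac12(e^{2\varepsilon}-1)B.$$
Since $B\le N$, a small choice of $\varepsilon$ and (9) yield $N\le CA^2$.

*Step 2: the potential.* We have $V(0)-1=g\int_0^Rhu^2\,dr/r$. Since $h\le A^2r^2/4$, the part $r\le r_0$ contributes at most $gA^{6-p}/8$. If $r_0<R$, Hölder's inequality gives
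$$\int_{r_0}^Ru^2\,\frac{dr}r\le CN^{2/p}r_0^{-4/p}\le CA^2.$$
By Cauchy–Schwarz and $B\le CA^2$, we obtain
$$V(0)-1\le C\big(gA^{6-p}+\sqrt g\,A^2\big).\tag{10}$$

*Step 3: $A\le C$.* Suppose that $A\to\infty$ along a sequence of such solutions. Then $V(0)=o(A^{p-2})$, by (10) if $p>4$ and by assumption otherwise. The functions $v(r)=u(r_0r)/A$ solve
$$v''+v'/r=o(1)\,v-|v|^{p-2}v$$
on intervals exhausting $[0,\infty)$. They satisfy $\max|v|=1$, and $\int(v'^2+|v|^p)r\,dr\le C$ by (8) and Step 1. Also $|v'|\le C$, because $E\le A^p/p$. Hence the maximum points of $|v|$ stay bounded.

A subsequence converges in $C^1_{\rm loc}[0,\infty)$ to a nonzero solution of
$$v''+v'/r+|v|^{p-2}v=0\tag{11}$$
with $\int_0^\infty(v'^2+|v|^p)r\,dr<\infty$. But
$$r^2\Big(\frac{v'^2}2+\frac{|v|^p}p\Big)=\frac2p\int_0^r|v|^ps\,ds$$
is bounded below by a positive constant for large $r$. This contradicts integrability.

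Thus $A\le C$. The proposition now follows from Step 1, (8) and (10). ∎

### 3.2. Existence on discs

Fix $k$. If $p>4$, take $G=g_0$ and $b_1=2+C\sqrt G$, with $C$ from Proposition 2. If $p<4$, take $b_1=1+(p-2)/8$, and choose $G\le1$ so small that $1+C(p,k,1)\sqrt G<b_1$.

Fix $1\le R<\infty$. For $a>0$, define the continuous Prüfer angle by
$$u=\varrho\cos\Theta,\qquad ru'=-\varrho\sin\Theta,\qquad \Theta(0)=0.$$
At a zero of $u$ we have $\Theta'=1/r>0$. So the zeros of
$$F_g(a,b)=\big(\Theta(R)-(k+\tfrac12)\pi,\ V(R)-1\big)$$
correspond to solutions with $u(R)=0$, $V(R)=1$ and exactly $k$ zeros in $(0,R)$. For such a solution,
$$|u|^{p-2}\ge W\ge1\quad\text{at a maximum point of }|u|\text{ in each nodal interval}.\tag{12}$$

Choose $a_0>0$ so small that $|u|<1$ on $[0,R]$ whenever $a=a_0$, $b\in[\frac12,b_1]$ and $g\in[0,G]$. Choose $a_1$ larger than the constant in Proposition 2. By that proposition, (12) and $b\ge V(R)$, no $F_g$ with $0\le g\le G$ vanishes on the boundary of
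$$Q=[a_0,a_1]\times[\tfrac12,b_1].$$

For $g=0$, the second component of $F_0$ is $b-1$. At $(a_0,1)$ the solution is increasing on $[0,R]$, so the first component is negative.

As $a_1\to\infty$, the solution with data $(a_1,1)$, rescaled as in Step 3, converges to the solution of (11) with $v(0)=1$. That solution has infinitely many simple zeros. Otherwise $|v|$ would eventually be positive and concave in $\tau=\log r$, hence nondecreasing, and then $|v|_{\tau\tau}\le-ce^{2\tau}$, which is impossible. So the first component of $F_0(a_1,1)$ is positive for large $a_1$.

Consequently $\deg(F_g,Q,0)=\deg(F_0,Q,0)=1$, and $F_g$ has a zero for every $g\in[0,G]$.

### 3.3. Passage to the plane

Fix $g\le G$ and let $R\to\infty$. The data $(a,b)$ are bounded by Proposition 2. So a subsequence converges in $C^1_{\rm loc}$ to a solution $u\in H^1$ of (2). By (3), $0\le V(r)-1\le C/r^2$, and hence $V(\infty)=1$.

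The radial inequality $ru(r)^2\le C\|u\|_{H^1}^2$ gives $R_0$, independent of $R$, such that the approximating solutions satisfy $|u|^{p-2}\le\frac12$ on $[R_0,R]$. By (12), each has $k+1$ ordered points in $[0,R_0]$ where $|u|\ge1$ and the signs alternate. The limit therefore is nonzero and has at least $k$ nodes. It has no more, because simple zeros persist under $C^1_{\rm loc}$ convergence. This proves existence in (a) and (c).

For $p>4$, the same argument applies to any sequence in $\mathcal S_k$, using Proposition 2 with $R=\infty$. Beyond $R_0$ we have $W-|u|^{p-2}\ge\frac12$, so the exponential decay is uniform. With the first identity in (8), this gives convergence in $H^1$. Thus $\mathcal S_k$ is compact, and (a) is proved.

### 3.4. The upper bound in (c)

Let $2<p<4$, and let $u$ be a normalized solution with $k$ nodes. For $0\le j\le k$, let $A_j=|u(x_j)|$ be the maximum of $|u|$ on the $j$-th nodal interval. Put $V_j=V(x_j)$ and $V_{k+1}=1$. As in (12), $A_j^{p-2}\ge V_j$.

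Integrating $-(r|u|')'\le rA_j^{p-1}$ from $x_j$ gives
$$|u(r)|\ge A_j-\tfrac12A_j^{p-1}(r-x_j)^2$$
up to the next zero. Thus, for $0\le r-x_j\le A_j^{-(p-2)/2}$, we have $|u|\ge A_j/2$ and $h/r\ge A_j^2(r-x_j)/16$. Integrating $-V'=g_0hu^2/r$ over this interval gives
$$V_j-V_{j+1}\ge\frac{g_0}{128}A_j^{6-p}\ge\frac{g_0}{128}V_j^{\gamma},\qquad\gamma=\frac{6-p}{p-2}>1.$$
Hence
$$\frac{g_0(k+1)}{128}\le\sum_{j=0}^k\frac{V_j-V_{j+1}}{V_j^\gamma}\le\int_1^\infty\frac{dv}{v^{\gamma}}=\frac{p-2}{2(4-p)}.$$
This completes the proof of (c). ∎

## 4. The cubic case: nonexistence for $\lambda\le2$

From now on $p=4$ and $g=1$. A dot denotes $d/d\tau=r\,d/dr$.

**Lemma 3.** *Let $u$ be a real $C^1$ function on an interval in $(0,\infty)$, and let $m$ be a nowhere vanishing primitive of $ru^2/2$ there. For $\mu>0$, put*
$$n=\mu m+\frac12,\qquad\eta=\frac{\dot m}m=\frac{r^2u^2}{2m}.$$
*Then*
$$
\dot u^2+n^2u^2-\mu r^2u^4=\Big(\dot u+\Big(n-\frac\eta2\Big)u\Big)^2+\frac d{d\tau}\Big[\Big(\frac\eta4-n\Big)u^2\Big].\tag{13}
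$$

*Proof.* We have $\dot n=(n-\frac12)\eta$ and $u^2\dot\eta=(2\eta-\eta^2)u^2+2\eta u\dot u$. So the last term of (13) equals
$$(\eta-2n)u\dot u+\big(\eta-n\eta-\tfrac14\eta^2\big)u^2.$$
Add the square and use $(2n-1)\eta=\mu r^2u^2$. ∎

If $m$ vanishes at an endpoint $\rho>0$ that is a simple zero of $u$, then $\eta\sim3\rho/(r-\rho)$. The bracket in (13) therefore tends to $0$ at $\rho$.

We also use the sum of (5) and (6):
$$
\frac d{d\tau}\big(r^2E+u\dot u\big)=\dot u^2+h^2u^2-\frac\lambda2r^2u^4.\tag{14}
$$

Suppose now that $\lambda\le2$ and that a solution of (1) has a first node $\rho$. Put
$$\Pi=\tfrac12\rho^2u'(\rho)^2>0,\qquad\theta=h(\rho),\qquad\nu=V(\rho).$$
We derive incompatible bounds on $\Pi$ from the two sides of $\rho$.

**The exterior.** By (14),
$$-\Pi=\int_{r>\rho}\Big(\dot u^2+h^2u^2-\frac\lambda2r^2u^4\Big)d\tau.$$
By the classical Bogomol'nyi identity, the right side equals
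$$\int_{r>\rho}\Big((\dot u+hu)^2+\frac{1-\lambda}2r^2u^4\Big)d\tau.$$
Hence $\lambda>1$.

Next apply (13) with $\mu=1$ and $m=h-\theta$. Then $n=h+\delta$, where $\delta=\frac12-\theta$. Since $\lambda\le2$,
$$\Pi\le\int_{r>\rho}(n^2-h^2)u^2\,d\tau.$$
As $n>0$, this forces $\delta>0$. Put $d=\delta/\theta$. Using $h\ge\theta$ and $\int_{r>\rho}hu^2\,d\tau=\nu-\omega$, we obtain
$$\Pi\le(2d+d^2)\,\theta\,(\nu-\omega).\tag{15}$$

**The interior.** Let
$$K=\int_0^\rho u'^2r\,dr,\qquad B=\int_0^\rho\frac{h^2u^2}r\,dr,\qquad P=\frac\lambda2\int_0^\rho u^4r\,dr.$$
By (14), (5) and (7),
$$\Pi=K+B-P,\qquad P=\Pi+2\theta\nu+2B.\tag{16}$$

Let $t=1+d=1/(2\theta)$. Apply (13) to $\sqrt t\,u$ on $(0,\rho)$, with $\mu=1$ and the *negative* primitive $m=th-\frac12$. Then $n=th$, and both boundary terms vanish. Since $\lambda\le2$, we get $tK+t^3B-t^2P\ge0$. By (16), this says
$$\Pi\ge d\big(P-(2+d)B\big).\tag{17}$$

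By Cauchy–Schwarz, $h^2/r^2\le\frac18\int_0^\rho u^4s\,ds$ on $(0,\rho)$. Thus $B\le\theta P/(2\lambda)$. Since $(2+d)\theta=\frac12+\theta<1<\lambda$, we have $(2+d)B\le P/2$. Hence (17) and (16) give
$$\Pi\ge\tfrac12dP\ge d(\theta\nu+B).$$
Inserting (16) and this bound into (17), we find
$$\Pi\ge d(\Pi+2\theta\nu-dB)\ge(2d+d^2)\,\theta\nu.$$
This contradicts (15), and proves the nonexistence statement in (b). ∎

## 5. The cubic case: existence for $\lambda>2$

Let $\mu=\lambda/2>1$. The scaling $u\mapsto\ell u(\ell\,\cdot)$ replaces $\omega$ by $\ell^2\omega$. So it suffices to find, for each $k$, a solution with $k$ nodes and *some* positive frequency.

### 5.1. Regular and trapped arcs

Let $u$ solve (2) with $a>0$. An *arc* is an interval $(\rho,\rho^+)$, where $\rho$ is $0$ or a zero of $u$, and $\rho^+$ is the next zero, or $\infty$ if there is none. On an arc, take $m=h-h(\rho)$, define $n$ and $\eta$ as in Lemma 3, and put
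$$
\psi=\frac{\dot u}u,\qquad U=r^2W,\qquad D=\psi-\frac\eta2+n,\qquad X=U-n^2-\frac{\eta^2}4-\Big(n-\frac12\Big)\eta.
$$
Here $\eta>0$ and $n>\frac12$. Because $\mu>1$, the function $n-h$ is increasing.

System (2) gives
$$
\dot\psi=U-\psi^2-(4n-2)\eta,\qquad \dot U=2U-2h^2,\qquad\dot n=(n-\tfrac12)\eta,\qquad\dot\eta=2\eta(D+1-n).\tag{18}
$$
Substituting $\psi=D+\eta/2-n$, we obtain
$$\dot D=X-D(D+2\eta-2n),\qquad \dot X=2X+2(n^2-h^2)-\eta(\eta+2n-1)D,\tag{19}$$
$$\frac d{d\tau}\big(\eta+2\mu m-\log m\big)=2\eta D.\tag{20}$$

Finally, define
$$J=r^2E+u\dot u-\Big(\frac\eta4-n\Big)u^2=\frac{u^2}2\big(D(D+\eta-2n+2)-X\big).$$
The second expression follows from $2r^2E=u^2(\psi^2-U+(2n-1)\eta)$. By (13) and (14),
$$\dot J=u^2(D^2+h^2-n^2).\tag{21}$$

Consider the limit $r\downarrow\rho$. If $\rho>0$, then $D\sim-\rho/(2(r-\rho))$ and $J\to\frac12\rho^2u'(\rho)^2$. If $\rho=0$, then $\eta\to2$, $D\to-\frac12$ and $J\to0$. In both cases, $D<0$ initially and $J(\rho+)\ge0$.

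Call the arc *regular* if $D<0$ throughout, and *trapped* if $D>0$ somewhere.

**Lemma 4.** *Every arc is regular or trapped. At the first zero of $D$ on a trapped arc,*
$$V>0,\qquad r^2W\ge\tfrac14,\qquad u'^2\le Wu^2.\tag{22}$$

*Proof.* Let $r_*$ be the first zero of $D$. There $X=\dot D\ge0$, so $J(r_*)\le0$.

If $n\le h$ at $r_*$, then $n\le h$ on $(\rho,r_*)$, and (21) gives $J(r_*)>0$. Hence $n>h$ at $r_*$.

If $X(r_*)=0$, then (19) gives $D=\dot D=0$ and $\ddot D=2(n^2-h^2)>0$ at $r_*$. This is incompatible with $D<0$ to the left of $r_*$. So $\dot D(r_*)>0$, and the arc is trapped.

Finally, $X\ge0$ gives $U\ge n^2>\max(h^2,\frac14)$ and $U\ge(\eta/2-n)^2=\psi^2$. These inequalities are (22). ∎

**Lemma 5.** *If an arc is regular and unbounded, then $u$ solves (1) for some $\omega>0$.*

*Proof.* By (20), $m$ is bounded. So $h\to H\in(0,\infty)$, $n\to n_\infty<\infty$, and $\int^\infty\eta\,d\tau<\infty$. By (18), $\dot\eta\le\eta$. Therefore $\eta\to0$, and so $u\to0$.

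By (3), $W$ has a finite limit $\omega$. If $\omega<0$, Sturm comparison makes $u$ oscillate, which is impossible.

Suppose that $\omega=0$. Then $U=2r^2\int_r^\infty h^2s^{-3}\,ds\to H^2$. Since $\dot\psi\le U-\psi^2$ and $\psi$ does not blow up in finite time, $\liminf\psi\ge-H$. Since $D<0$, we also have $\limsup\psi\le-n_\infty$. Thus $n_\infty\le H$, and so $n\le h$ on the whole arc. By (21), $J$ increases strictly from a nonnegative value. But $J\to0$, because $u\to0$ while $\psi,\eta,n,U$ stay bounded. This contradiction shows that $\omega>0$. ∎

### 5.2. Distant rings are trapped

**Lemma 6.** *Let $u_i$ be solutions of (2) with arcs $(\rho_i,\rho_i^+)$. Suppose that there are points $\sigma_i\in[\rho_i,\rho_i^+)$, with $\sigma_i\to\infty$, at which*
$$u_i\to0,\qquad u_iu_i'\ge0,\qquad W_i\to\omega>0,\qquad h_i+\sigma_i^2|E_i|\le C.$$
*Then these arcs are trapped for all large $i$.*

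*Proof.* Suppose that the arcs are regular along a subsequence. We may assume that $u_i>0$ on them, and we often omit the index. Put $y=h/r$ and $z=rE$. Then
$$
y'=\frac{u^2}2-\frac yr,\qquad W'=-\frac{2y^2}r,\qquad z'=\frac\lambda2u^4-(W-y^2)u^2-\frac zr.\tag{23}
$$

*Step 1: growth.* Let $[\sigma_i,R_i)$ be the maximal interval on which $\lambda u^2<\omega/4$ and $W>\omega/2$. There $(ru')'\ge\omega ru/4$, so $u$ is increasing and $R_i<\rho_i^+$. The hypotheses give $u'(\sigma_i)\to0$. Since $(u'^2)'\le W(\sigma_i)(u^2)'$, we have $0\le u'\le C$ on this interval. For large $i$,
$$(uu')'\ge u'^2-\frac{uu'}r+\frac\omega4u^2\ge\frac\omega8u^2.$$
Hence $\int_{\sigma_i}^ru^2\,ds\le Cu(r)$. This bounds first $y$, then $V=W-y^2$, and then $z$ by (5):
$$y+|z|\le C/r+Cu\quad\text{on }[\sigma_i,R_i].\tag{24}$$
It follows from (23) that $W(\sigma_i)-W(R_i)\le C/\sigma_i$. Therefore $W(R_i)\to\omega$, $\lambda u(R_i)^2=\omega/4$ for large $i$, and $E(R_i)\to0$.

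*Step 2: the ring.* Translate by $R_i$. By (2) and (23), a subsequence of $(u,y,z)$ converges locally uniformly to a triple $(\phi,\bar y,\bar z)$, and $W\to\omega$. The function $\phi$ is a zero-energy solution of $\phi''=\omega\phi-\lambda\phi^3$ with $\phi(0)>0$. Hence
$$\phi(x)=\sqrt{2\omega/\lambda}\ \operatorname{sech}\big(\sqrt\omega(x-x_0)\big).$$
Since $\phi>0$, both $R_i-\sigma_i$ and $\rho_i^+-R_i$ tend to infinity. So (24) gives $\bar y(-\infty)=\bar z(-\infty)=0$.

We have $\int\phi^2=4\sqrt\omega/\lambda$ and $\int\phi^4=16\omega^{3/2}/(3\lambda^2)$. Thus $\bar y(\infty)=2\sqrt\omega/\lambda$, and
$$
\bar z(\infty)=\frac\lambda2\int\phi^4-\omega\int\phi^2+\frac23\bar y(\infty)^3=-\frac{4\omega^{3/2}}{3\lambda}\Big(1-\frac4{\lambda^2}\Big)=:-2\beta<0.
$$

*Step 3: after the ring.* Put $c=\mu\bar y(\infty)/2$. Fix a large $L$, and let $r_i=R_i+L$. At $r_i$,
$$n/r_i\to\mu\bar y(L)>c,\qquad\eta/r_i\to\frac{\phi(L)^2}{2\bar y(L)}<c,\qquad z\to\bar z(L)<-\beta.$$
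Take $i$ large. On $[r_i,\rho_i^+)$ we have $D<0$ and $n\ge cr_i>1$. So $\eta$ decreases by (18), and
$$\psi<\eta/2-n\le-cr_i/2.$$
Consequently $u(r)^2\le u(r_i)^2(r/r_i)^{-cr_i}$, and
$$\int_{r_i}^{\rho_i^+}u^2r\,dr\le C\phi(L)^2r_i.$$
Here and below $C$ is independent of $L$, provided $i\ge i(L)$.

Thus $h\le Cr_i$ on the rest of the arc, and $|V|\le C$ there by (3). Now (5) gives
$$r^2E\le r_i\big(-\beta+C\phi(L)^2\big)\le-\beta r_i/2\quad\text{on }[r_i,\rho_i^+),$$
if $L$ was chosen large enough. But $E(\rho_i^+)>0$ if $\rho_i^+<\infty$. If $\rho_i^+=\infty$, then $r^2E\to0$ by Lemma 5. Either case is a contradiction. ∎

### 5.3. Shooting

For $0\le\alpha\le1$, let $u_\alpha$ solve (2) with $(a,b)=(1-\alpha,\alpha)$. For $\alpha<1$, put $\rho_0=0$, and let $\rho_j(\alpha)$ be the $j$-th zero of $u_\alpha$, or $\infty$ if there is none. When $\rho_k<\infty$, call $(\rho_k,\rho_{k+1})$ the $k$-th arc. Each $\rho_k$ is continuous on the relatively open set where it is finite.

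On that set, two conditions on the $k$-th arc are open in $\alpha$.

* *Being trapped.* This follows from continuous dependence.
* *Being bounded and regular.* Nearby arcs are bounded. Suppose that a sequence of them were trapped. By (22), the first zeros of $D$ could accumulate neither at the origin nor at a simple zero of the limiting solution. They would thus accumulate at an interior zero of the limiting $D$, contradicting regularity.

For $\alpha=0$ we have $V<0$ on $(0,\infty)$. By Lemmas 4 and 5, all arcs of $u_0$ are bounded and regular.

We prove the following statement by induction.

> $(\mathrm P_k)$ There is $\alpha_k\in(0,1]$ such that $\rho_k<\infty$ on $[0,\alpha_k)$, and the $k$-th arc is trapped for all $\alpha<\alpha_k$ close to $\alpha_k$.

*Base case.* Take $\alpha_0=1$. Along any sequence $\alpha\uparrow1$, we have $u,u',h\to0$ and $W\to1$ locally uniformly. Choose $\sigma_i\to\infty$ so slowly that
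$$\sigma_i\sup_{[0,\sigma_i]}(|u_i|+|u_i'|)\to0,\qquad W_i(\sigma_i)\to1.$$
Then $W_i>\lambda u_i^2$ on $[0,\sigma_i]$, so $u_i$ is positive and increasing there. Lemma 6 gives $(\mathrm P_0)$.

*A solution with $k$ nodes.* Assume $(\mathrm P_k)$. Let $[0,\alpha_{k+1})$ be the maximal initial interval on which the $k$-th arc is bounded and regular. Then $0<\alpha_{k+1}<\alpha_k$. By openness, at $\alpha_{k+1}$ this arc is neither trapped nor both bounded and regular. By Lemma 4, it is regular and unbounded. By Lemma 5, **$u_{\alpha_{k+1}}$ solves (1) for some $\omega_k>0$ and has exactly $k$ nodes.**

*Inductive step.* Take any sequence $\alpha\uparrow\alpha_{k+1}$. Denote the solutions by $u_i$ and their $(k+1)$-st zeros by $\sigma_i$. Then $\sigma_i\to\infty$, because the limiting solution has only $k$ zeros and they are simple.

The $k$-th arcs of the $u_i$ are regular. Integrating (20) from a fixed point of the limiting arc shows that $2\mu m-\log m\le C$ from that point up to $\sigma_i$. Hence $h_i(\sigma_i)\le C$.

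For each fixed $r>0$ and large $i$, (3) now gives
$$0\le W_i(r)-W_i(\sigma_i)\le C/r^2.$$
Letting $i\to\infty$ and then $r\to\infty$, we find $W_i(\sigma_i)\to\omega_k$.

The functions $u_i$ are uniformly bounded by Section 2. The functions $V_i$ are uniformly bounded on $[0,\sigma_i]$ by monotonicity. So (5) gives
$$\sigma_i^2|E_i(\sigma_i)|\le Ch_i(\sigma_i)\le C.$$
Lemma 6 applies to the arcs starting at $\sigma_i$, and proves $(\mathrm P_{k+1})$.

The induction produces a solution with exactly $k$ nodes for every $k\ge0$. Rescaling gives any prescribed frequency $\omega>0$. This completes the proof of (b) and of the theorem. ∎
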